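\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Pf}{\mathrm{Pf}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\cF}{{\cal F}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\USp}{\mathrm{USp}}

\begin{document}

\title{Oblique fluxes and the classification of\\ magnetised type-I vacua on $T^4/Z_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study supersymmetric type-I vacua on $T^4/Z_2$ with a quantised $B_{ab}$ and any number of stacks of branes carrying arbitrary constant fluxes. When each stack cancels its twisted charges against its own image, we classify the spectra completely: apart from a congruence, every solution of the tadpole conditions is realised. This rests on the arithmetic of ternary quadratic forms, and in general requires oblique fluxes. Allowing for twisted charges, we determine all elementary branes, all solutions with one magnetised stack and no D5 branes, and all vacua of maximal rank for a $B_{ab}$ of rank four.
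\end{abstract}

\section{Introduction}

Open strings can be quantised exactly in a constant magnetic field \cite{ft,acny}. On a torus such a field generally breaks supersymmetry \cite{costas}, but on $T^4/Z_2$ a self-dual one can preserve it, while making D9 branes carry D5 charge \cite{aads}. Angelantonj and Sagnotti \cite{as} added to this construction a quantised NS-NS field $B_{ab}$ of rank $r=2,4$. With one magnetised stack, integral fluxes along the two factors of $T^2\times T^2$ and no D5 branes, they found four spectra with complex Chan-Paton (CP) charges, and displayed a fifth with a symplectic factor.

Blumenhagen, K\"ors and L\"ust \cite{bkl} extended the tadpole conditions to several stacks with fractional fluxes on $T^2\times T^2$. Their examples include a $\U(8)\times\U(8)$ model with $r=4$. Spectra were expressed through intersection numbers in \cite{bbkl}, the vacua with $r=0$ were studied further in \cite{acdp,nagaoka}, and the unmagnetised models of \cite{kst,carlo} were recently reconsidered in \cite{leone}. In the models of \cite{as,bkl,acdp,nagaoka} all fluxes respect a single splitting of the torus. Supersymmetry then forces them to be parallel, which excludes many solutions of the tadpole conditions. The closest general existence theorem known to us is that of Kumar and Taylor \cite{kt}, who used lattice embeddings to classify Abelian fluxes on a smooth K3, with one tensor multiplet. We borrow their point of view. On K3, however, the fluxes can spread over nineteen directions, while on the torus up to sixteen of them must fit into three.

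Here we allow all constant fluxes, including the oblique ones familiar from toroidal models \cite{oblique}. Let $d=2^{r/2}$, and let $p$ and $Q/d$ be the D9 and D5 charges of one brane. We call a stack \emph{balanced} if its twisted R-R charges cancel against those of its orientifold image. All stacks are balanced when $r=0$, and so are those in the four complex models of \cite{as}. Our main result is the following.

\medskip\noindent{\bf Theorem.} {\it A supersymmetric vacuum made of balanced stacks with multiplicities $N_a$ and charges $(p_a,Q_a)$ exists if and only if
\begin{equation}
\sum_a N_a\,p_a=\sum_a N_a\,Q_a=16 \label{main}
\end{equation}
and each $(p_a,Q_a)$ is $(d,0)$, or $(0,d)$, or a pair of positive integers subject to
\begin{equation}
\begin{array}{ll}
r=0: & \mbox{no condition},\\
r=2: & p_a,\,Q_a\ \mbox{even},\\
r=4: & p_a,\,Q_a\ \mbox{even and}\ p_a\equiv Q_a \pmod 4 .
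\end{array}\label{cong}
\end{equation}
The CP group is $\prod_a\U(N_a)$. Each factor has $1+(p_aQ_a+p_a+Q_a)/d$ antisymmetric and $1+(p_aQ_a-p_a-Q_a)/d$ symmetric hypermultiplets, and each pair of factors shares $(p_aQ_b+p_bQ_a)/d$ bifundamentals.}
\medskip

Section 2 proves this for $r=0$, and Section 3 for $r=2,4$. In Section 3 we also remove the restriction to balanced stacks from the problem posed in \cite{as}, and find 56 solutions, five of which are the ones displayed there.

Throughout, branes are invariant under the orbifold group, since the others are obtained from pairs of these by continuous Wilson lines and displacements. As in \cite{as,bkl}, a vacuum is a supersymmetric configuration that cancels all R-R tadpoles, and we quote the CP group before any $\U(1)$ acquires a mass. The further $Z_2$-valued conditions of \cite{uranga} require certain integer combinations of the unitary multiplicities to be even. They hold automatically if these are all even, but can remove solutions in which some are odd.

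\section{Oblique fluxes and transmuted charges}

We begin with the charges of a single brane. Let $T^4=\mathbb R^4/\mathbb Z^4$, with a flat metric to be chosen later, and $e^{ij}=dx^i\wedge dx^j$. For constant two-forms we write
\[
\Pf c=c_{12}c_{34}+c_{13}c_{42}+c_{14}c_{23}\ ,\qquad c\cdot c'=\int c\wedge c'\ ,
\]
so that $c\cdot c=2\,\Pf c$. Consider a CP bundle $V$ of rank $p$ with a constant field $\cF=F+B$ proportional to the identity, normalised so that line bundles have integral $F$. The Wess-Zumino coupling $\tr e^{\cF}\wedge C$ gives it D9, D7 and D5 charges
\begin{equation}
(p,f,q)=(p,\ p\,\cF,\ p\,\Pf\cF)\ ,\qquad \Pf f=pq\ .\label{charges}
\end{equation}
A D5 brane has $(p,f,q)=(0,0,1)$. The D9 brane preserves the supercharges of the O9 and O5 planes precisely when $\cF$ is self-dual \cite{bdl,aads}, and then $q>0$ unless $\cF=0$.

The flux $F$ is rational, so that in a suitable integral basis, which depends on the stack, $F=(m_1/n_1)e^{12}+(m_2/n_2)e^{34}$ with reduced fractions. Up to Wilson lines, the irreducible bundle with this flux is the product of two bundles on $T^2$ with ranks $n_i$ and degrees $m_i$ \cite{thooft}. Its Chern character is
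\[
(p,c,s)=(n_1n_2,\ m_1n_2\,e^{12}+n_1m_2\,e^{34},\ m_1m_2)\ .
\]
Elementary D9 branes thus correspond to the primitive integral solutions of $\Pf c=ps$ with $p>0$, through $F=c/p$. If $B=0$, then $(p,f,q)=(p,c,s)$.

The orbifold generator $\theta$ acts on the fibre at each fixed point $x/2$, $x\in\mathbb F_2^4$, by a matrix $\gamma(x)$ with $\gamma^2=1$. There are 16 invariant Wilson lines, and two overall signs for $\gamma$. On $T^2$ the four matrices are, up to phases, $P$, $PX$, $PY$ and $PXY$, where $P$ is the reflection $j\to-j$ of $\mathbb Z_n$ and $X$, $Y$ are the clock and shift matrices.

For even $n$ one of these has trace $\pm2$ and the others are traceless, and a translation moves the special point to any of the four positions. For odd $n$ all traces are $\pm1$. Half their sum is, up to a sign, the trace of an involution on $|m|$ zero modes, so that their product is $(-1)^m$. Wilson lines and the overall sign produce all eight such patterns. Multiplying the two tori, the twisted charges $\tau(x)=\frac14\tr\gamma(x)$ form a unit vector of one of three kinds.
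\begin{itemize}
\item[(i)] $p$ odd: $\tau(x)=\frac14(-1)^{\kappa(x)}$, where $\kappa$ is $\sum_{i<j}c_{ij}x_ix_j$ plus any affine function.
\item[(ii)] $p$ even and $c\not\equiv0$ mod 2: $\tau=\pm\frac12$ on any one of the four affine planes parallel to the kernel of $c$ mod 2, and vanishes elsewhere. The four signs are subject only to their product being $(-1)^s$.
\item[(iii)] $p$ even, $c\equiv 0$ mod 2, and hence $s$ odd: $\tau=\pm1$ at any one point, and vanishes elsewhere. A D5 brane at a fixed point is also of this kind.
\end{itemize}

World-sheet parity maps $V$ to $V^*\otimes L^{-1}$, where $L$ is a line bundle with flux $2B$. We write $-\epsilon(x)$ for the sign by which $\theta$ acts on $L$ at $x$. The image $a'$ of a stack $a$ therefore has
\begin{equation}
(p',f',q')=(p,-f,q)\ ,\qquad \tau'=-\epsilon\,\tau\ .\label{image}
\end{equation}
For $B=0$ the supersymmetric projection of \cite{bs,gp} has $\epsilon=1$, but we keep $\epsilon$ general for later use. Each stack consists of $N_a$ branes and their $N_a$ images, and is distinct from all other stacks and their images.

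We now turn to the massless open strings, which are the $\theta$-invariant zero modes of the internal Dirac operator. One chirality, on which $\theta=-1$, gives hypermultiplets. The other, on which $\theta=+1$, gives gauge multiplets and does not couple to a self-dual flux, so that its zero modes are covariantly constant. Let us count the former positively and the latter negatively. For a bundle $W$ with flux $G$, the index theorem and the fixed-point formula give
\begin{equation}
\Tr 1={\rm rank}(W)\,\Pf G\ ,\qquad \Tr\theta=\frac{-2-2}{16}\sum_x\tr\gamma_W(x)\ .\label{traces}
\end{equation}
For $W=V_a\otimes V_b^*$, the number of hypermultiplets in the $(N_a,\bar N_b)$ is then
\begin{equation}
n_{ab}=\tfrac12\left(p_aq_b+p_bq_a-f_a\cdot f_b\right)-2\,\tau_a\cdot\tau_b\ ,\label{nab}
\end{equation}
and $n_{ab'}$ counts those in the $(N_a,N_b)$. There is no cancellation in this index, because invariant covariantly constant sections exist only for identical branes. In that case $n_{aa}=-2$, which is one vector multiplet.

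The M\"obius projection acts on $W=V\otimes V\otimes L$, whose flux is $2\cF$, through the exchange $\sigma$ of the first two factors. Even modes give antisymmetric tensors of $\U(N)$, and odd modes symmetric ones. On a fibre $\tr\sigma=\tr[\sigma(\gamma\otimes\gamma)]=p$, so that (\ref{traces}) yields $\Tr\sigma=4q$ and $\Tr\sigma\theta=\frac p4\sum_x\epsilon(x)$. Hence
\begin{equation}
n_A+n_S=2pq+2\sum_x\epsilon(x)\tau(x)^2\ ,\qquad
n_A-n_S=2q+\frac p8\sum_x\epsilon(x)\ .\label{nas}
\end{equation}
Eqs.~(\ref{nab}) and (\ref{nas}) also cover D5 branes. They assign one 95 hypermultiplet to each CP state of the appropriate parity, and reproduce the 55 spectra of \cite{gp,carlo}. They are the counterparts, for our bundles, of the intersection formulae of \cite{bbkl}.

The O9 plane has charge $-32$, the O5 plane at $x$ has charge $-2\epsilon(x)$, and neither has a twisted charge. Adding branes and images, the R-R tadpole conditions are
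\begin{equation}
\sum_aN_ap_a=16\ ,\qquad \sum_aN_aq_a=\sum_x\epsilon(x)\ ,\qquad \big(1-\epsilon(x)\big)\sum_aN_a\tau_a(x)=0\ .\label{tad}
\end{equation}
They have the same form as for the factorised fluxes of \cite{bkl}. When all fluxes are self-dual, the NS-NS tadpoles vanish together with them.

For $B=0$ we have $Q=q$, the last condition is empty, and (\ref{image}), (\ref{nab}) and (\ref{nas}) give
\[
n_A=(p+1)(q+1)\ ,\quad n_S=(p-1)(q-1)\ ,\quad n_{ab}+n_{ab'}=p_aq_b+p_bq_a\ .
\]
This establishes the necessity of the conditions in the Theorem, and the spectrum, for $r=0$. It remains to find integral fluxes with $\Pf f_a=p_aq_a$ that are all self-dual in one metric.

To this end, consider a positive definite integral form
\[
\varphi(u)=\alpha_1u_1^2+\alpha_2u_2^2+\alpha_3u_3^2+\alpha_4u_1u_2+\alpha_5u_2u_3\ ,
\]
and associate to $u\in\mathbb Z^3$ the flux
\begin{equation}
\begin{split}
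f(u)={}&u_1e^{12}+u_2e^{13}+u_3e^{14}\\
&+(\alpha_1u_1+\alpha_4u_2)\,e^{34}+(\alpha_2u_2+\alpha_5u_3)\,e^{42}+\alpha_3u_3\,e^{23}\ .
\end{split}\label{embed}
\end{equation}
Then $\Pf f(u)=\varphi(u)$, and $f(u)$ is primitive whenever $u$ is. These fluxes span a positive three-plane in the space of two-forms, which has signature $(3,3)$. The group ${\rm SL}(4,\mathbb R)$ covers the identity component of ${\rm SO}(3,3)$, and so acts transitively on such planes. There is thus a flat metric in which all the $f(u)$ are self-dual, and we only need one form $\varphi$ that represents all the products $p_aq_a$ primitively.

Let $\alpha_1=\alpha_5=1$, and consider the five forms $\varphi_\ell$ given by
\begin{equation}
\begin{array}{c|ccccc}
(\alpha_2,\alpha_3,\alpha_4)&(1,1,1)&(1,1,0)&(1,2,1)&(1,2,0)&(2,2,1)\\ \hline
\ell&2&3&5&7&13
\end{array}\label{forms}
\end{equation}
where $\ell=4\alpha_2\alpha_3-1-\alpha_3\alpha_4^2$ is the half-discriminant. We claim that \emph{$\varphi_\ell$ represents primitively every positive integer $n$ not divisible by $\ell$.}

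This follows from two classical facts. First, a number represented primitively by a form over $\mathbb R$, and over the $\ell'$-adic integers for every prime $\ell'$, is represented primitively by some form in its genus \cite[ch.~9]{cassels}. Second, classes of positive ternary forms of prime half-discriminant $\ell$ correspond to isomorphism classes of maximal orders in the definite quaternion algebra of discriminant $\ell$, and there is only one such class for $\ell=2,3,5,7,13$ \cite[chs.~22 and 25]{voight}.

It therefore suffices to check the local conditions. Modulo a prime $\ell'\neq\ell$ the conic $\varphi_\ell=0$ is smooth, and so has a point. By Hensel's lemma $\varphi_\ell$ then splits off a hyperbolic plane, which represents every number primitively. Modulo $\ell$ the binary form $\varphi_\ell(u_1,u_2,0)$ is non-degenerate, its discriminant being $-3,-4,-3,-4,-7$ in the five cases. It thus represents $n$ modulo $\ell$ with a non-vanishing gradient, and Hensel's lemma applies again. This proves the claim.

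Now take any solution of (\ref{main}) with $r=0$. If no charge equals 13, we use $\varphi_{13}$. Otherwise suppose that some $p_a=13$, the case $q_a=13$ being symmetric. There are then at most four magnetised stacks. If there are three or fewer, we use a diagonal form whose coefficients include the products $p_aq_a$. If there are four, their $p_a$ are $13,1,1,1$, and their $q_a$ are positive with sum at most 16. Either one of the primes $3,5,7$ divides no $q_a$, or the $q_a$ are $7,5,3,1$ and none is even. In both cases one of the forms (\ref{forms}) applies.

The resulting vectors $(p_a,f_a,q_a)$ are primitive, and so define elementary branes. At most sixteen stacks have the same $(p,q)$. We give them the same flux and different Wilson lines, or different positions if they are D5 branes. This completes the proof for $r=0$.

Oblique fluxes are essential here. The span of $e^{12}$ and $e^{34}$ contains at most one self-dual direction. Fluxes that respect a common splitting are therefore rational multiples of one another, and
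\begin{equation}
p_aq_a/p_bq_b\ \mbox{ is the square of a rational number}\label{square}
\end{equation}
for any two magnetised stacks. For $r=0$ the product $pq$ can be read from $n_A+n_S$, so that spectra violating (\ref{square}) cannot arise from factorised fluxes.

\section{The vacua with a quantised $B_{ab}$}

We now let $B=\beta/2$, where $\beta$ is integral and has rank $r=2$ or $4$ modulo 2. In a suitable basis, and up to integral shifts of $B$, one has $\beta=e^{12}$ or $\beta=e^{12}+e^{34}$. The signs $\epsilon(x)$ belong to a line bundle with flux $\beta$, and so follow pattern (i). The Klein bottle of \cite{as} has $\sum_x\epsilon(x)=16/d$, so that after a shift of the origin
\[
\epsilon=(-1)^{x_1x_2}\quad(r=2)\ ,\qquad \epsilon=(-1)^{x_1x_2+x_3x_4}\quad(r=4)\ .
\]
The set $E$ where $\epsilon=-1$ contains four or six points, each of which supports a twisted tensor multiplet. The closed spectrum has $n_T=9-8/d$ tensor multiplets and $21-n_T$ hypermultiplets.

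The charges (\ref{charges}) are now related to the integers $(p,c,s)$ by
\begin{equation}
f=c+\tfrac p2\,\beta\ ,\qquad q=s+\tfrac12\,c\cdot\beta+\tfrac p4\,\Pf\beta\ .\label{shift}
\end{equation}
For $Q=dq$ this gives
\begin{equation}
Q=2s+c\cdot\beta\quad(r=2)\ ,\qquad Q=4s+2\,c\cdot\beta+p\quad(r=4)\ .\label{Q}
\end{equation}
By (\ref{image}), twisted charges cancel between a brane and its image outside $E$, and add up on $E$. Their net value is the vector $w=2\tau|_E$, and a stack is balanced when $w=0$. Let us define
\[
v=(p,Q;w)\ ,\quad k=(2,2;0)\ ,\quad v_a\cdot v_b=\frac{p_aQ_b+p_bQ_a}{d}-w_a\cdot w_b\ .
\]
This product has signature $(1,n_T)$, and $k\cdot k=9-n_T$. The tadpole conditions and the multiplicities become
\begin{equation}
\sum_aN_av_a=8k\ ,\qquad n_{ab}+n_{ab'}=v_a\cdot v_b\ ,\qquad n_{A,S}=1+\tfrac12\,(v\cdot v\pm k\cdot v)\ .\label{spec}
\end{equation}
An unmagnetised stack with $\tau$ supported on $E$ is its own image. It has $w^2=4$, $n_A=0$ and $n_S=-2$, and the negative value signals the vector multiplets that complete $\U(N)$ to $\USp(2N)$.

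As a check, every such spectrum is free of the irreducible anomalies. The factor $\U(N_a)$ has $n_F=8k\cdot v_a-N_a\,v_a\cdot v_a$ fundamentals, and therefore
\[
n_F+(N_a-8)\,n_A+(N_a+8)\,n_S=2N_a\ .
\]
In the open sector, hypermultiplets exceed vector multiplets by
\[
\tfrac12\Big(\sum_aN_av_a\Big)^2-\tfrac12\,k\cdot\sum_aN_av_a=28\,(9-n_T)\ ,
\]
which adds up with the closed sector to $273-29n_T$. Moreover
\[
n_F+(N_a-2)\,n_A+(N_a+2)\,n_S-2N_a=6\,k\cdot v_a\ ,\qquad n_A+n_S-2=v_a\cdot v_a\ .
\]
Together with the number of bifundamentals in (\ref{spec}), these are the conditions for the remaining non-Abelian and gravitational anomalies to factorise, with coefficients $v_a$ and $-k$ \cite{gss}.

Next we determine which vectors $v$ belong to supersymmetric branes. For $r=2$ the set $E$ is an affine plane. For $r=4$ its six points add up to zero, so that no four of them do and $E$ contains no plane.

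In case (i), the product of the signs of $\tau$ over $E$ is $(-1)^{c\cdot\beta}$. Indeed, the sum of a polynomial over $\mathbb F_2^4$ is its coefficient of $x_1x_2x_3x_4$, and we apply this to $\kappa$ times the exponent of $\epsilon$. Affine functions restrict to all even patterns on $E$, so that all signs with this product occur. For $r=4$ each of these 32 patterns occurs exactly once.

In case (ii), $\beta$ restricts to $c\cdot\beta$ on the kernel of $c$ mod 2. Each of the four parallel planes therefore meets $E$ in a number of points congruent to $c\cdot\beta$ mod 2. For $r=4$ these numbers must be $3,1,1,1$ if $c\cdot\beta$ is odd, and $2,2,2,0$ if it is even. For $r=2$ they are $1,1,1,1$ if $c\cdot\beta$ is odd, and otherwise $2,2,0,0$, unless $c\equiv\beta$ mod 2, when they are $4,0,0,0$. In this last case $\Pf c=ps$ implies $c_{34}\equiv ps$, and hence $Q\equiv(p+2)s$, mod 4.

In case (iii), $\Pf c=ps$ forces $4\,|\,p$, and $c\cdot\beta$ is even. Combining these facts with (\ref{Q}) gives table \ref{tbranes}.

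\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|l|l|}
\hline
$r$&charges $p,Q>0$&twisted charge $w$\\ \hline\hline
2&$p$ odd&$(\frac12^4)$, product of signs $(-1)^Q$\\
 &$p$ even, $Q$ odd&$(1)$\\
 &$p,Q$ even&$0$; $(1^2)$; $(2)$ if $4\,|\,p$;\\
 & &$(1^4)$, product of signs $+$, if $4\,|\,Q$;\\
 & &$(1^4)$, product of signs $-$, if $Q-p\equiv2$ mod 4\\ \hline
4&$p,Q$ odd&$(\frac12^6)$, product of signs $(-1)^{(Q-p)/2}$\\
 &$p,Q$ even, $Q-p\equiv2$ mod 4&$(1)$; $(1^3)$\\
 &$p,Q$ even, $Q-p\equiv0$ mod 4&$0$; $(1^2)$; $(2)$ if $4\,|\,p$\\ \hline
\end{tabular}
\end{center}
\caption{All elementary magnetised branes. The symbol $(y^j)$ denotes a vector whose non-zero components are $j$ entries $\pm y$.}\label{tbranes}
\end{table}

Every entry of the table occurs. Set $j=Q-2s$ for $r=2$, and $j=\frac12(Q-p)-2s$ for $r=4$, and take
\[
\begin{array}{lll}
c=j\,e^{34}+2e^{13}+\frac p2\,e^{42}\ ,& s=1\ ,&\mbox{for }(2),\\[2pt]
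c=e^{12}+j\,e^{34}+2e^{13}+\frac{ps-j}2\,e^{42}\ ,& s=0\mbox{ or }1\ ,&\mbox{for }(1^4),\\[2pt]
c=j\,e^{34}+e^{13}\ ,& s=0\ ,&\mbox{for all other entries}.
\end{array}
\]
These are primitive solutions of $\Pf c=ps$ with the required parities. Each flux has $\Pf f>0$, and so is self-dual in a suitable metric.

The unmagnetised branes are the D5 brane, with $(p,Q)=(0,d)$, and the D9 brane with $F=-B$ and $(p,Q)=(d,0)$. The latter is of kind (ii), with $c=-\beta$ and $s=0$, for $r=2$, and of kind (iii) for $r=4$.

We can now complete the proof of the Theorem. The entries $w=0$ in table \ref{tbranes} are precisely the congruences (\ref{cong}), while (\ref{spec}) gives (\ref{main}) and the spectrum. For the converse, we use the fluxes (\ref{embed}) for $\varphi_{13}$ and the metric in which they are self-dual. We place the $B$ field in this basis according to
\[
\beta=e^{14}\quad(r=2)\ ,\qquad \beta=e^{12}+e^{34}+e^{42}\quad(r=4)\ .
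\]
These forms are primitive, with Pfaffians 0 and 1, and so are equivalent to the previous ones. They have two useful properties. First, $f(u)\cdot\beta$ is always even, being $2u_3$ in one case and $2(u_1+u_2)$ in the other. Second, $\beta\not\equiv f(u)$ mod 2 for any $u$. Indeed, the first three components in (\ref{embed}) would fix $u\equiv(0,0,1)$ or $(1,0,0)$, respectively, and the $e^{42}$ components would then disagree.

Let $(p,Q)$ be a positive pair obeying (\ref{cong}). Both charges are even and at most 16, so that $pQ/d$ is an integer not divisible by 13. Choose a primitive $u$ with $\varphi_{13}(u)=pQ/d$, let $f=f(u)$, and invert (\ref{shift}):
\[
c=f-\tfrac p2\,\beta\ ,\qquad s=\tfrac Qd+\tfrac p4\,\Pf\beta-\tfrac12\,f\cdot\beta\ .
\]
The first property and (\ref{cong}) make $s$ an integer, and $\Pf f=pq$ gives $\Pf c=ps$. An odd prime dividing $p$ and $c$ would divide $f$, which is primitive. Modulo 2, $c$ equals $f$ or $f+\beta$, and so does not vanish, by primitivity and by the second property. We have thus obtained an elementary brane of kind (ii), with $c\cdot\beta$ even. One of its four planes avoids $E$, and the eight sign patterns on this plane give eight distinct balanced branes.

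These suffice, since at most eight stacks have the same $(p,Q)$. Likewise there are at most $16/d$ unmagnetised stacks of each type. For the D5 branes, and for the D9 branes as well, (ii) and (iii) provide twelve balanced choices up to images if $r=2$, and ten if $r=4$. This proves the Theorem. It also shows that, for each $r=2,4$, all the lists it allows are realised with one and the same metric.

The four complex models of \cite{as} have one magnetised stack with $p=d$ and $Q=d^2k_1k_2$, where $k_1$ and $k_2$ are its flux quanta, and (\ref{spec}) reproduces their multiplicities. Table \ref{tex} displays, for each $r$, a vacuum whose charges violate (\ref{square}).

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$r$&$G_{\rm CP}$&$(p_a,Q_a)$&$n_A$&$n_S$&$12,13,23$\\ \hline\hline
0&$\U(4)^3$&$(1,1),(1,2),(2,1)$&$4,6,6$&$0,0,0$&$3,3,5$\\ \hline
2&$\U(4)\times\U(2)^2$&$(2,2),(2,4),(2,0)$&$5,8,2$&$1,2,0$&$6,2,4$\\ \hline
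4&$\U(2)^3$&$(2,2),(2,6),(4,0)$&$3,6,2$&$1,2,0$&$4,2,6$\\ \hline
\end{tabular}
\end{center}
\caption{Charge assignments that need oblique fluxes. The last column counts the bifundamentals for each pair of factors.}\label{tex}
\end{table}

Let us now allow for twisted charges, and return to the setting of \cite{as}: one magnetised stack, with multiplicity $N$ and charges $(p,Q;w)$, unmagnetised D9 branes, and no D5 branes. An unmagnetised D9 brane has twisted charge $0$ or $\pm2\omega_i$, where the $\omega_i$ form an orthonormal basis. For $r=4$ this is the coordinate basis. For $r=2$ it consists of
\[
\tfrac12(1,1,1,1)\ ,\quad\tfrac12(1,1,-1,-1)\ ,\quad\tfrac12(1,-1,1,-1)\ ,\quad\tfrac12(1,-1,-1,1)\ .
\]
Let $w_i=w\cdot\omega_i$ and $|w|=\sum_i|w_i|$. The untwisted tadpoles require $NQ=16$ and leave room for $N(Q-p)/d$ unmagnetised branes. Cancelling $Nw$ takes at least $N|w|/2$ of them. The necessary and sufficient conditions are therefore
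\begin{equation}
NQ=16\ ,\qquad d\,|\,Np\ ,\qquad Nw_i\in2\mathbb Z\ ,\qquad p+\tfrac d2\,|w|\le Q\ .\label{one}
\end{equation}

The value $Q=1$ is excluded by the last inequality, so that $Q$ is even. For $r=2$ we must also convert table \ref{tbranes} to the basis $\omega_i$. The shape $(\frac12^4)$ with positive product becomes $(1)$, and $(1^2)$ is unchanged. The shape $(1^4)$ with positive product becomes $(2)$, while $(2)$ and $(1^4)$ with negative product both become $(1^4)$. The solutions of (\ref{one}) can now be read off, and are collected in table \ref{tone}. Up to signed permutations of the $w_i$, there are 39 for $r=2$ and 17 for $r=4$.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$r$&$N$&$w=0$&$(1)$&$(1^2)$&$(2)$&$(1^3)$&$(1^4)$\\ \hline\hline
2&8&2&1&&&&\\
 &4&${\bf 2},4$&$1,3$&2&{\bf 2}&&\\
 &2&${\bf 2},4,6,8$&$1,3,5,7$&$2,4,6$&$2,4,6$&&$2,4$\\
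 &1&${\bf 2},4,\dots,16$&&&$2,4,\dots,14$&&\\ \hline
4&8&2&&&&&\\
 &4&4&2&&&&\\
 &2&$4,8$&$2,6$&4&4&2&\\
 &1&${\bf 4},8,12,16$&&&$4,8,12$&&\\ \hline
\end{tabular}
\end{center}
\caption{Allowed values of $p$ for one magnetised stack and no D5 branes, with $Q=16/N$ and $w$ in the basis $\omega_i$. The five spectra displayed in \cite{as} are in boldface.}\label{tone}
\end{table}

For each entry, the simplest arrangement of the unmagnetised branes gives
\[
G_{\rm CP}=\U(N)\times\U(m)\times\prod_i\USp(N|w_i|)\ ,\qquad m=N\left(\frac{Q-p}d-\frac{|w|}2\right),
\]
with the matter content (\ref{spec}). All other arrangements redistribute the $m$ branes among unitary stacks and pairs of opposite twisted charge. Since $m$ is a multiple of $N$, the 34 entries with $N>1$ have even unitary multiplicities. They include a $\U(8)\times\USp(8)$ vacuum for $r=2$, with hypermultiplets $3\,(28,1)+2\,(8,8)$, and a $\U(4)\times\USp(4)$ vacuum for $r=4$, with $4\,(6,1)+(10,1)+3\,(4,4)$.

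Finally, we can bound the rank of the CP group for any number of stacks, balanced or not. For $r=2,4$ every brane has $p+Q\geq2$, while $\sum_aN_a(p_a+Q_a)=32$. The rank is thus at most 16. For $r=4$ this value is reached only if all stacks have $p=Q=1$.

Such a stack has $g=2f\equiv\beta$ mod 2 and $\Pf g=1$. For two of them, the forms $\frac12(g_a\pm g_b)$ are integral and self-dual, and their Pfaffians add up to one. One of these forms must vanish, so that all stacks carry the same flux, up to images. They can then differ only in $w$, which takes each of the 32 values $(\pm\frac12,\dots,\pm\frac12)$ with an even number of minus signs exactly once.

The vacua of rank 16 with $r=4$ therefore correspond precisely to the non-negative integers $N_w$, labelled by the weights of an ${\rm SO}(12)$ spinor, such that
\[
\sum_wN_w=16\ ,\qquad\sum_wN_w\,w=0\ .
\]
By (\ref{spec}), each $\U(N_w)$ has one antisymmetric tensor, and two factors share $0$, $1$ or $2$ bifundamentals when their weights differ in $2$, $4$ or $6$ signs. Two opposite weights give the $\U(8)\times\U(8)$ model of \cite{bkl}. The weights with signs
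\[
({+}{+}{+}{+}{+}{+})\ ,\quad({+}{+}{-}{-}{-}{-})\ ,\quad({-}{-}{+}{+}{-}{-})\ ,\quad({-}{-}{-}{-}{+}{+})
\]
give $\U(4)^4$, with one bifundamental for each pair of factors.

This last argument also shows that the Theorem does not extend unchanged to $w\neq0$. For $r=4$, two distinct stacks with $p=Q=1$ cannot share the same $w$, although the tadpole conditions would allow it. Table \ref{tbranes} and eq.~(\ref{spec}) give the constituents and the spectrum of every vacuum, but we have not determined in general which collections of several unbalanced stacks can be supersymmetric simultaneously.

\end{document}
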